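\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\on}{\operatorname}

\begin{document}

\title{Euler obstructions on Poisson varieties by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Finkelberg--Kubrak theorem that the Euler
obstructions vanish at the torus-fixed point of a conical Poisson variety.
A rescaling shows that the Hamiltonian of a regular coweight is itself a
generic covector.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
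The characteristic cycle of a constructible complex is determined by the Euler
characteristics of its stalks and by the Euler obstructions of the
stratification. S.~Evens and I.~Mirkovi\'c~\cite{em} showed that on the affine
Grassmannian these obstructions are zero. Their method is to cut out the complex
link by a function which is both generic and torus-invariant. The torus then
acts on the link without fixed points, and the Euler characteristic of the link
vanishes. The whole difficulty is to find such a function.

M.~Finkelberg and D.~Kubrak~\cite[Theorem~2.4]{fk} obtained the same vanishing at
the vertex $x$ of a conical Poisson variety $X$, under hypotheses which cover the
Uhlenbeck spaces and the slices in the double affine Grassmannian. They find the
function indirectly. They prove that the Lie algebra $T^*_xX$ integrates to an
algebraic group, and argue by specialization to the normal cone and projective
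duality that this group preserves the generic covectors. Then they apply a
density theorem for algebraic groups and the conjugacy of maximal tori. This is
the only earlier proof known to us.

In this note we write the function down: it is the Hamiltonian $h$ of a regular
coweight. If $h$ were not generic, linear forms close to $h$ would have critical
points close to $x$. Dilate these points onto the unit sphere. As $h$ has the
lowest possible degree, the rescaled forms are still close to $h$. In the limit
$h$ has a critical point on the sphere, and this is a second fixed point of the
torus.

Thus the Lie theory and the normal cones of~\cite{fk} are all replaced by the
compactness of a sphere (Lemma~\ref{generic}), and fewer hypotheses are needed.
The proof occupies Section~\ref{Euler}. In Section~\ref{appl} we record two
consequences, one of which is part~(a) of~\cite[Conjecture~4.1]{fk}.

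\subsection{Acknowledgments}
The passage from an invariant generic function to the vanishing
(Section~\ref{vanish}) is the idea of~\cite{em}, and the divisibility argument
used there is classical. The choice of $h$ is suggested
by~\cite[Conjecture~4.1]{fk}. Vanishing cycles of moment map components were also
used by T.~Braden and C.~Mautner~\cite{bm} for hypertoric varieties. Rescaling so
as to neglect terms of higher weight is an old device, familiar from
semiquasihomogeneous singularities~\cite{a} and Slodowy slices~\cite{sl}.

\section{Vanishing of the Euler obstruction}
\label{Euler}

\subsection{Review of complex links}
\label{review}
Consider an algebraic Whitney stratification of a Hermitian vector space $V$ in
which the origin $x$ is a stratum. For a constructible complex $\CF$, let
$c_x(\CF)$ be the multiplicity of $T^*_xV$ in its characteristic cycle. The
\emph{Euler obstruction} of a stratum $S$ at $x$ is $e_{x,S}:=c_x(\BC_S)$, where
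$\BC_S$ is extended by zero. It does not depend on the ambient smooth variety.
In~\cite[Theorem~2.4]{fk} it is written $e_{x,\ol S}$.

A linear form $\phi\in V^*$ is \emph{generic} if $(x,\phi)\notin\ol{T^*_SV}$ for
every stratum $S\ne\{x\}$. Like~\cite{em} and~\cite{fk}, we start from the
standard complex link formula, see~\cite[Chapter~9]{ks}. If $\phi$ is generic and
$S\neq\{x\}$, then
\begin{equation}
\label{link}
e_{x,S}=-\chi_c\bigl(S\cap\phi^{-1}(\tau)\cap B\bigr),
\end{equation}
where $B$ is the ball of radius $\varepsilon$ about $x$, and
$0<|\tau|\ll\varepsilon\ll1$.

\subsection{Setup}
\label{setup}
Let $X=\on{Spec}R$ be a complex affine Poisson variety which is the union of
finitely many symplectic leaves $X_i$. The leaves are smooth, connected, locally
closed subvarieties whose tangent spaces are spanned by the Hamiltonian vector
fields. Let the point $x$ be a leaf, and let $X\ne\{x\}$. We assume the following
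for some integer $w>0$.
\begin{enumerate}
\item[(i)] The algebra $R$ is graded, $R=\BC\oplus\fm_x$ with
$\fm_x=\bigoplus_{l\geq w}R_l$, and $\{R_l,R_m\}\subset R_{l+m-w}$.
\item[(ii)] A torus $\sA$ with Lie algebra $\fa$ acts on $X$ preserving the
grading, and $X^\sA=\{x\}$. The action has a moment map whose components $h_a$,
$a\in\fa$, lie in $R_w$.
\end{enumerate}
These conditions are contained in those of~\cite[Section~2.2]{fk}. There one also
requires $R_w$ to be spanned by the moment map of a reductive group with maximal
torus $\sA$. We will not need this.

Choose a graded $\sA$-stable complement $V^*$ to $\fm_x^2$ in $\fm_x$. It contains
$R_w$ and generates $R$, so we get a closed embedding $X\subset V$ with $x=0$, and
every $h_a$ is a linear form on $V$. Let $z_1,\ldots,z_N$ be a basis of $V^*$ such
that $z_j$ has degree $d_j\geq w$ and $\sA$-weight $\lambda_j$. We use the norm
$|v|^2=\sum|z_j(v)|^2$. The dilations $v\mapsto t\cdot v$ given by
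$z_j(t\cdot v)=t^{d_j}z_j(v)$ preserve $X$. Up to a sign convention, the moment map
property says that
\begin{equation}
\label{moment}
\{h_a,z_k\}=\langle\lambda_k,a\rangle z_k .
\end{equation}

We stratify $V$ by the leaves and $V\setminus X$.\footnote{It is implicit
in~\cite{fk} that this is a Whitney stratification; cf.\ also~\cite{mn}. Here is a
check. Extend the derivations $\{z_j,\cdot\}$ to polynomial vector fields $\xi_j$
on $V$. Their local flows preserve each leaf and are transitive on it, so the
closure of a leaf is a union of leaves. Locally on a leaf $S$, any unit vector in
$T_yS$ is $\sum b_j\xi_j(y)$ with uniformly bounded $b_j$. For $v\in X$ near $y$,
it is therefore within $O(|y-v|)$ of the vector $\sum b_j\xi_j(v)$, which is
tangent to the leaf through $v$. This is Verdier's condition~(w), which implies
Whitney's conditions for algebraic strata~\cite[\S1]{v}.}

\subsection{A generic covector}

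\begin{lem}
\label{generic}
Suppose that the vector field of $a\in\fa$ has no zeros on $X\setminus\{x\}$. Then
the linear form $h_a$ is generic.
\end{lem}

\begin{proof}
Write $h_a=\sum_jc_jz_j$, where $c_j=0$ unless $d_j=w$. By~\eqref{moment} we have
$h_a\ne0$, which takes care of the stratum $V\setminus X$.

Assume that $(x,h_a)$ is the limit of points $(v_n,p_n)\in T^*_{X_i}V$ for a leaf
$X_i\ne\{x\}$. Then $p_n=\sum_jc_{nj}z_j$ with $c_{nj}\to c_j$, and we may suppose
$0<|v_n|\leq1$. The form $p_n$ annihilates the Hamiltonian vectors at $v_n$, that
is,
\[
\sum_jc_{nj}\,\{z_j,z_k\}(v_n)=0\qquad\text{for all }k.
\]
Write $v_n=t_n\cdot u_n$ with $u_n\in X$, $|u_n|=1$ and $0<t_n\leq1$. The function
$\{z_j,z_k\}$ is homogeneous of degree $d_j+d_k-w$, so after dividing by
$t_n^{d_k}$ we get
\begin{equation}
\label{scaled}
\sum_jt_n^{d_j-w}c_{nj}\,\{z_j,z_k\}(u_n)=0\qquad\text{for all }k.
\end{equation}
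The new coefficients $t_n^{d_j-w}c_{nj}$ still tend to $c_j$. Indeed, for $d_j=w$
they have not changed, while for $d_j>w$ we have $t_n^{d_j-w}\leq1$ and
$c_{nj}\to c_j=0$.

A subsequence of $u_n$ converges to a point $u\in X$ with $|u|=1$. In the limit,
\eqref{scaled} gives $\{h_a,z_k\}(u)=0$ for all $k$. So the vector field of $a$
vanishes at $u\ne x$, a contradiction.
\end{proof}

\subsection{Calculation of Euler obstructions}
\label{vanish}

\begin{thm}[Finkelberg--Kubrak]
\label{main}
Under the assumptions of~\ref{setup}, we have $e_{x,X_i}=0$ for all leaves
$X_i\ne\{x\}$.
\end{thm}

\begin{proof}
Choose a coweight $a\in X_*(\sA)\subset\fa$ with $\langle\lambda_k,a\rangle\ne0$
whenever $\lambda_k\ne0$. By~\eqref{moment}, its vector field on $X$ vanishes only
on $X^\sA=\{x\}$. By Lemma~\ref{generic} and~\eqref{link},
\[
e_{x,X_i}=-\chi_c(L),\qquad L:=X_i\cap h_a^{-1}(\tau)\cap B .
\]
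The circle $a(S^1)$ preserves $B$. It also preserves $X_i$ and $h_a$, since it acts
on $X$ by the Hamiltonian flow of $h_a$. Hence it acts on the semialgebraic set
$L$, which does not contain $x$.

Let $\ell$ be a prime larger than all the $|\langle\lambda_k,a\rangle|$. The group
of $\ell$-th roots of unity in $S^1$ has the same fixed points in $V$ as $\sA$. It
therefore acts freely on $L$, and $\ell$ divides $\chi_c(L)$. There are infinitely
many such primes, so $\chi_c(L)=0$.
\end{proof}

\begin{rem}
The conclusion is the same under the other usual conventions. Summing over the
leaves in $\ol X_i$, we get $\chi(\ol X_i\cap h_a^{-1}(\tau)\cap B)=0$.
MacPherson's obstruction $\on{Eu}_{\ol X_i}(x)$ vanishes too: by~\cite{bls} it is
the sum of the Euler characteristics of the links of the leaves in $\ol X_i$,
weighted by the values of $\on{Eu}_{\ol X_i}$ on these leaves.
\end{rem}

\begin{rem}
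Let $X=\{z_1z_2=z_3^{m+1}\}$, $m\geq2$, with degrees $(m+1,m+1,2)$ and $w=2$. Then
$h_a$ is a multiple of $z_3$, and $L$ is an annulus. This example also shows why it
is useful to avoid normal cones. Along the curve $(cr^{m+1},c^{-1}r^{m+1},r^2)$,
$r\to0$, the conormal line tends to the span of $c^{-1}dz_1+c\,dz_2$. So the
nongeneric covectors fill a plane, whereas the dual of the tangent cone
$\{z_1z_2=0\}$ consists of two lines. The identification of these two sets in the
proof of~\cite[Lemma~2.3]{fk} thus has to be corrected by the exceptional cones
of~\cite{lt}. Our argument does not meet this issue.
\end{rem}

\section{Applications}
\label{appl}

\subsection{Characteristic cycles}

\begin{cor}
If $\CF$ is a complex on $X$ constructible with respect to the leaves, then
$c_x(\CF)=\chi(\CF_x)$.
\end{cor}

\begin{proof}
The characteristic cycle depends only on the function $v\mapsto\chi(\CF_v)$, and
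is additive in it. Hence $c_x(\CF)=\sum_ie_{x,X_i}\chi(\CF_{v_i})$, where
$v_i\in X_i$. Here $e_{x,x}=1$, and the other terms vanish by Theorem~\ref{main}.
\end{proof}

The characteristic cycles of the IC sheaves of the Uhlenbeck spaces, and of the
slices in the double affine Grassmannian, are deduced from Theorem~\ref{main}
in~\cite[Section~3]{fk}. We do not repeat that deduction. Note only that the
description of all the functions of degree $w=2$ given there is no longer needed:
it is enough that the torus moment map has degree $2$ and that $R_1=0$.

\subsection{Chambers}
As in~\cite[Section~4]{fk}, call a coweight nonregular if it fixes a point of
$X\setminus\{x\}$. Suppose that these coweights are the lattice points of a finite
union of hyperplanes in $\fa_\BR=X_*(\sA)\otimes\BR$. The chambers are the
components of the complement of this union. Let $\boldsymbol\mu(\on{IC}(X))$ be the
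microlocalization at $x$. It is a complex on $V^*=T^*_xX$, locally constant on the
set of generic covectors (see~\cite[Section~6.4]{ks}). Define $\eta\colon\fa\to V^*$
by $\eta(a)=h_a$. The next statement is part~(a) of~\cite[Conjecture~4.1]{fk}; we
do not treat part~(b).

\begin{cor}
The map $\eta$ sends every chamber into the set of generic covectors. In
particular, $\eta^*\boldsymbol\mu(\on{IC}(X))$ is constant on every chamber.
\end{cor}

\begin{proof}
Suppose that the vector field of $a\in\fa_\BR$ vanishes at $v\in X\setminus\{x\}$.
Then $a$ lies in the rational subspace cut out by the weights $\lambda_k$ with
$z_k(v)\ne0$. Every coweight in this subspace fixes $v$, so the subspace meets no
chamber. Hence Lemma~\ref{generic} applies to every point of a chamber. The second
claim follows because chambers are convex.
\end{proof}

\end{document}
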